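\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dto}{\rightsquigarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pall}{\mathcal{P}_{\mathrm{all}}}
\newcommand{\Prev}{\mathcal{P}_{\mathrm{rev}}}
\newcommand{\Pmix}{\mathcal{P}_{\mathrm{mix}}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\newcommand{\nm}[1]{\lVert #1 \rVert}
\newcommand{\ind}{\mathbf{1}}
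\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Block maxima without mixing]{Inference based on sliding block maxima without mixing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-sample theory of the block maxima method rests on a domain-of-attraction condition and a mixing condition. For reversible time series, which include diffusions and standard long-memory models, the first condition is shown to do the work of the second. Neither mixing nor ergodicity is assumed. Averages of sliding block maxima are consistent for every intermediate sequence of block sizes. Their error is the sum of a normal term, the same as for independent data, and an asymptotically independent conditional bias, which is controlled by the laws of single block maxima. If those laws approach the Fr\'echet family at rate $r^{-\rho}$ in the block size $r$, then the minimax rate for the shape parameter is $n^{-\rho/(2\rho+1)}$ under mixing, $n^{-\rho/(2\rho+2)}$ under reversibility, and $1/\log n$ under stationarity alone. In the last case, high return levels cannot be estimated consistently in the minimax sense, even if block maxima of all sizes are exactly Fr\'echet. One estimator with a data-driven block size attains all three rates up to iterated logarithms.
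\end{abstract}

\maketitle

\section{Introduction}

Two kinds of assumptions are made when an extreme value distribution is fitted to the block maxima of a stationary time series. The first concerns one block at a time: its maximum should approximately follow the model. The second concerns different blocks, which should be nearly independent. The first is the statistical model itself. The second is usually imposed as a rate of decay for the mixing coefficients of the whole series. Such a rate is hard to check from data, and it excludes many models with long memory.

Under assumptions of both kinds, \citet{BSa,BSb} proved asymptotic normality of the Fr\'echet maximum likelihood estimator, for disjoint and for sliding blocks. They found that the asymptotic variance does not involve the serial dependence. Later work on sliding blocks treats multivariate series \citep{ZVB}, piecewise stationary series \citep{BZ} and the bootstrap \citep{BSt}, again under mixing. Extreme value estimators have also been studied without mixing, but within specific models, such as stochastic volatility models \citep{KS}, max-stable series \citep{OR} and linear processes \citep{SOS}.

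This paper asks how much can be inferred from the first kind of assumption alone. Classical theory deduces the max-stability of the limit from the asymptotic independence of blocks \citep{Lea}. For reversible series, we prove the converse. If $F_r$ is the distribution function of the maximum $M_r$ of the next $r$ observations, then
\begin{equation}\label{eq:identity}
  F_{2r}(x)-F_r(x)^2=\Var\{\PP(M_r\le x\mid \text{past})\}.
\end{equation}
The left-hand side is small as soon as the model is accurate. The right-hand side measures the dependence of the maximum on the entire past.

Starting from \eqref{eq:identity}, we determine the asymptotic distribution of sliding blocks estimators for all intermediate block sizes. Every limit law is the normal law of \citet{BSb} convolved with the limit law of a conditional bias. This gives a necessary and sufficient condition for their limit to hold for the empirical process. In particular, their theorem on the likelihood estimator stays true when the mixing coefficient is replaced by the supremum over $x$ of \eqref{eq:identity}.

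We then determine the price of dropping the mixing condition. For reversible series, the optimal rate of convergence is the usual one with the second-order parameter divided by two. For general stationary series, it is logarithmic, and no estimator has a better rate than one that uses only the largest observation.

The identity \eqref{eq:identity} is an elementary instance of reflection positivity. The same symmetry underlies the complete monotonicity of hitting times of reversible chains; see \citet{AB}, who deduce exponential approximations from a bound on the relaxation time. Conditions on adjacent blocks appear in the limit theory for a single maximum \citep{Jak}. That reversibility can replace mixing in the central limit theorem for a fixed function of an ergodic chain is due to \citet{KV}. The main difficulty here is the asymptotic independence of the normal term and the conditional bias. We obtain it by combining forward and backward martingales, as in \citet{LZ}, with Lindeberg's replacement method and a bound on Dirichlet forms.

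The limit theory for reversible series is presented in Section~\ref{sec:main}, and the optimal rates for the shape parameter and for return levels in Section~\ref{sec:rates}. Section~\ref{sec:proofs} contains the proofs, except for one construction, which is carried out in Appendix~\ref{app}.

\section{Inference for reversible time series}
\label{sec:main}

\subsection{Sliding block maxima and reversibility}

Let $(X_t)_{t\in\Z}$ be strictly stationary, let $M_{r,t}=\max(X_t,\dots,X_{t+r-1})$, and let $F_r$ be the distribution function of $M_{r,1}$.

\begin{condition}[Domain of attraction]\label{cond:max}
There are a continuous distribution function $G$ and constants $a_r>0$ and $b_r\in\R$ such that
\[
  \lim_{r\to\infty}F_{\ip{rs}}(a_rx+b_r)=G(x)^s,\qquad s>0,\ x\in\R.
\]
\end{condition}

All three extreme value types are allowed. By the \emph{Fr\'echet case} we mean Condition~2.1 of \citet{BSb}: $M_{r,1}/\sigma_r$ converges weakly to $G(x)=\exp(-x^{-\alpha_0})$, where $(\sigma_r)_r$ is regularly varying with index $1/\alpha_0>0$. Then Condition~\ref{cond:max} holds with $a_r=\sigma_r$ and $b_r=0$. Put
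\[
  \Delta_r=\sup_{x\in\R}\lvert F_{2r}(x)-F_r(x)^2\rvert .
\]
Since $G$ is continuous, Condition~\ref{cond:max} implies that $\Delta_r\to0$.

\begin{condition}[Reversibility]\label{cond:rev}
The series can be represented as $X_t=\varphi(S_{t-1},S_t,\varepsilon_t)$. Here $(S_t)_t$ is a stationary reversible Markov chain on a standard Borel space, $(\varepsilon_t)_t$ is an iid sequence independent of it, and $\varphi$ is measurable and symmetric in its first two arguments.
\end{condition}

The chain is not observed, may be infinite-dimensional, and need not be ergodic. The condition covers the following examples.

\begin{enumerate}
\item Let $(U_s)_{s\in\R}$ be a stationary reversible Markov process, for instance a stationary one-dimensional diffusion. The maxima or averages of a function of $U$ over the intervals $[t-1,t]$ satisfy the condition with $S_t=U_t$. So does any series $X_t=h(U_t,\varepsilon_t)$, with $S_t=U_{t+1/2}$.
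\item A Gaussian series with covariances $\int_{(0,1)}\lambda^{|t|}\mu(\mathrm{d}\lambda)$ is a superposition of Ornstein--Uhlenbeck processes and falls under (1). The choice $\mu(\mathrm{d}\lambda)=\lambda^{d-1}(1-\lambda)^{-2d}\diff\lambda$, with $0<d<1/2$, gives the ARFIMA$(0,d,0)$ series, which is not strongly mixing. Its pointwise transforms and the stochastic volatility models built on it with independent noise are covered too.
\item Let $X_t=h(S_t,\varepsilon_t)$ for any stationary reversible chain, such as a Metropolis chain or a chain with a symmetric copula. Then $X_{t-1}\vee X_t$ satisfies the condition with the chain $(S_t,\varepsilon_t)$. Its sliding maxima of size $r-1$ are those of $(X_t)_t$ of size $r$. The results of this section therefore apply, with $F_{2r-1}$ in place of $F_{2r}$ in $\Delta_r$.
\end{enumerate}
Models with a direction of time, such as max-autoregressions, are not covered and remain within the scope of the theory based on mixing.

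\subsection{Asymptotic distribution}

We observe $X_1,\dots,X_n$. Throughout this section, $r=r_n\to\infty$ and $r=o(n)$. Write $m=n/r$, $k=n-r+1$ and $Z_{r,t}=(M_{r,t}-b_r)/a_r$. Call a Borel function $f:\R\to\R^d$ \emph{admissible} if it is continuous $G$-almost everywhere and if $|f(Z_{r,1})|^2$ is uniformly integrable for large $r$. With $Pf=\int f\diff G$, define
\begin{gather*}
  \PP_nf=\frac1k\sum_{t=1}^kf(Z_{r,t}),\qquad
  \GG_nf=\sqrt m\,(\PP_nf-Pf),\\
  \BB_nf=\sqrt m\,\Big(\frac1k\sum_{t=1}^k\Exp[f(Z_{r,t})\mid S_{t-1}]-Pf\Big).
\end{gather*}
We call $\BB_nf$ the conditional bias. Its mean is the ordinary bias $\Exp[\GG_nf]$. Let
\[
  G_\xi(x,y)=G(x)^\xi\, G(x\wedge y)^{1-\xi}\,G(y)^\xi,\qquad 0\le\xi\le1,
\]
be the Marshall--Olkin type distribution of \citet{BSb}, and let $G_\xi=G_1$ for $\xi>1$. The subscript $\xi$ indicates that $(Z_1,Z_2)\sim G_\xi$. Put
\[
  \Sigma_f=2\int_0^1\Cov_\xi\big(f(Z_1),f(Z_2)\big)\diff\xi .
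\]

\begin{theorem}\label{theo:weak}
Assume Conditions~\ref{cond:max} and~\ref{cond:rev}, and let $f$ be admissible.
\begin{enumerate}
\item[(a)] $\PP_nf\to Pf$ in $L^2$.
\item[(b)] For all $u,v\in\R^d$,
\[
  \Exp\big[\e^{\iu u'(\GG_nf-\BB_nf)+\iu v'\BB_nf}\big]
  =\e^{-u'\Sigma_fu/2}\,\Exp\big[\e^{\iu v'\BB_nf}\big]+o(1).
\]
\item[(c)] $\GG_nf$ converges weakly if and only if $\BB_nf$ does. If $\BB_nf\dto\mu$, then $\GG_nf\dto\Nc_d(0,\Sigma_f)*\mu$. In particular, $\GG_nf\dto\Nc_d(B,\Sigma_f)$ if and only if $\BB_nf\to B$ in probability.
\item[(d)] If $f$ is real-valued and left-continuous with finite total variation $\mathrm{TV}(f)$, then $\Var(\BB_nf)\le m\Delta_r\,\mathrm{TV}(f)^2$.
\end{enumerate}
\end{theorem}

The theorem has no condition linking the block size to the strength of the dependence. However long the memory, it enters only through $\BB_nf$, and it can only add dispersion to the limit for independent data.

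It matters that the model is placed on block maxima rather than on the marginal tail. The constant series $X_t\equiv X_0$ is reversible, may have any marginal distribution, and permits no consistent inference. Condition~\ref{cond:max} rules it out.

\subsection{The maximum likelihood estimator}

Consider the Fr\'echet case. Fix $c>0$ and replace $X_t$ by $X_t\vee c$. This preserves both conditions and does not increase $\Delta_r$. Let $(\hat\alpha_n,\hat\sigma_n)$ maximize the Fr\'echet likelihood of $M_{r,1},\dots,M_{r,k}$, treated as independent. Let $f(x)=(x^{-\alpha_0}\log x,\ x^{-\alpha_0},\ \log x)'$ and, with $\gamma_{\mathrm E}$ denoting Euler's constant,
\[
  M(\alpha_0)=\frac6{\pi^2}
  \begin{pmatrix}
    \alpha_0^2&\alpha_0(1-\gamma_{\mathrm E})&-\alpha_0^2\\
    \gamma_{\mathrm E}-1&-(\Gamma''(2)+1)/\alpha_0&1-\gamma_{\mathrm E}
  \end{pmatrix}.
\]
The matrix $\Sigma(\alpha_0)=M(\alpha_0)\Sigma_fM(\alpha_0)'$ is the one computed by \citet{BSb}, with diagonal entries close to $0.4946\,\alpha_0^2$ and $0.9578\,\alpha_0^{-2}$. We keep their moment condition.

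\begin{condition}[Moments]\label{cond:mom}
For some $\nu>0$,
\[
  \limsup_{r\to\infty}\Exp\big[\{Z_{r,1}^{-\alpha_0}\ind(Z_{r,1}\le\e)+\log(Z_{r,1})\ind(Z_{r,1}>\e)\}^{2+\nu}\big]<\infty .
\]
\end{condition}

\begin{corollary}\label{cor:ml}
In the Fr\'echet case, assume Conditions~\ref{cond:rev} and~\ref{cond:mom}. Then $(\hat\alpha_n,\hat\sigma_n/\sigma_r)\to(\alpha_0,1)$ in probability. If $\BB_nf\dto D$, then
\[
  \sqrt m\begin{pmatrix}\hat\alpha_n-\alpha_0\\ \hat\sigma_n/\sigma_r-1\end{pmatrix}
  \dto N+M(\alpha_0)D,
\]
where $N\sim\Nc_2(0,\Sigma(\alpha_0))$ is independent of $D$. This holds with the constant $D=B$ if $\Exp[\GG_nf]\to B$ and
\begin{equation}\label{eq:rate}
  m^{1+\omega}\Delta_r\to0\qquad\text{for some }\omega>2/\nu .
\end{equation}
\end{corollary}

Condition \eqref{eq:rate} is the mixing condition of \citet{BSb} with $\Delta_r$ in place of the strong mixing coefficient. It holds automatically when $m$ grows slowly enough, and so does the bias condition with $B=0$. Apart from reversibility, all hypotheses of the last statement concern the distribution of a single block maximum.

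\section{Optimal rates for the shape parameter and for return levels}
\label{sec:rates}

\subsection{Minimax rates}

Fix $\rho,L>0$ and a compact rectangle $\Theta\subset(0,\infty)^2$ with nonempty interior. Write $\Phi_r(x)=\exp\{-r(x/\sigma)^{-\alpha}\}$. Let $\Pall$ be the set of laws of positive stationary series such that, for some $(\alpha,\sigma)\in\Theta$,
\begin{equation}\label{eq:second}
  \sup_{x>0}|F_r(x)-\Phi_r(x)|\le Lr^{-\rho},\qquad r=1,2,\dots
\end{equation}
This second-order condition determines $(\alpha,\sigma)$. Let $\Prev$ be the subset on which Condition~\ref{cond:rev} holds. Let $\Pmix$ be the subset on which the strong mixing coefficient at lag $\ell$ is at most $L\ell^{-2\rho}$ for every $\ell\ge1$.

For example, let $X_t=U_t\varepsilon_t$, with $\varepsilon_t$ standard $\alpha$-Fr\'echet and $U_t>0$ an independent stationary volatility with $\Exp[U_t^\alpha]=1$. Then $F_r(x)=\Exp[\exp(-rx^{-\alpha}A_r)]$, where $A_r=r^{-1}\sum_{t=1}^rU_t^\alpha$. A Taylor expansion on $\{A_r\ge1/2\}$ and Chebyshev's inequality bound the supremum in \eqref{eq:second} by a multiple of $\Var(A_r)$. Long memory is thus compatible with \eqref{eq:second}.

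Besides $\alpha$, we estimate the return level $z_n=\sigma n^{1/\alpha}$. In a period as long as the sample, it is exceeded with probability tending to $1-\e^{-1}$.

\begin{theorem}\label{theo:minimax}
Let $\mathcal P$ be one of the three classes, and put
\[
  v_n=\begin{cases}
    n^{-\rho/(2\rho+1)}&\text{if }\mathcal P=\Pmix,\\
    n^{-\rho/(2\rho+2)}&\text{if }\mathcal P=\Prev,\\
    1/\log n&\text{if }\mathcal P=\Pall.
  \end{cases}
\]
\begin{enumerate}
\item[(a)] There are estimators such that $\tilde\alpha_n-\alpha=O_\PP(v_n)$ and $\log(\tilde z_n/z_n)=O_\PP(v_n\log n)$, uniformly over $\mathcal P$.
\item[(b)] There is $\delta>0$ such that, for all large $n$ and all estimators based on $X_1,\dots,X_n$,
\[
  \sup_{\QQ\in\mathcal P}\QQ(|\tilde\alpha_n-\alpha|\ge\delta v_n)\ge\frac14,\qquad
  \sup_{\QQ\in\mathcal P}\QQ\big(|\log(\tilde z_n/z_n)|\ge\delta v_n\log n\big)\ge\frac14 .
\]
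\item[(c)] Part \textup{(b)} remains true if $\mathcal P$ is restricted to series that are strongly mixing at some exponential rate. For $\Pall$, one may require in addition that $F_r=\Phi_r$ for every $r$.
\end{enumerate}
\end{theorem}

The rate for $\alpha$ on $\Pmix$ is the one known for independent data \citep{HW} and is included for comparison. On $\Prev$, the ordinary bias is of order $r^{-\rho}$, but the conditional bias can be of order $r^{-\rho/2}$, and no estimator can remove it. Return levels can still be estimated with a polynomially small relative error. On $\Pall$, they cannot be estimated uniformly consistently.

The exact case shows the contrast most clearly. By \eqref{eq:identity}, a series satisfying Condition~\ref{cond:rev} and $F_2=F_1^2$ is iid. Without reversibility, even the equalities $F_r=F_1^r$ for all $r$ do not improve the logarithmic rate.

\subsection{A data-driven block size}

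Let $\hat F_r$ be the empirical distribution function of the sliding block maxima, and let $\hat x_r(\tau)$ be its $\e^{-\tau}$ quantile. The corresponding quantile of $\Phi_r$ is $x_r(\tau)=\sigma(r/\tau)^\gamma$, where $\gamma=1/\alpha$. We therefore estimate $\gamma$ by
\[
  \hat\gamma_r=\log\{\hat x_r(1)/\hat x_r(\e)\}.
\]
Quantiles are used because \eqref{eq:second} does not control the moments in Condition~\ref{cond:mom}.

We select $r$ by the method of \citet{Lep}, which \citet{CK} applied to the tail index of independent data. Let $\mathcal R$ consist of the powers of two in $[1,n/\log n]$, and put $s_r=C_0(r\log\log n/n)^{1/2}$. Let $\hat r$ be the smallest $r\in\mathcal R$ such that
\[
  |\hat\gamma_r-\hat\gamma_{r'}|\le2s_{r'}\qquad\text{for all }r'\in\mathcal R,\ r'\ge r .
\]
Project $\hat\gamma_{\hat r}$ first onto the interval with endpoints $(\log M_{n,1}\pm\log\log n)/\log n$, and then onto the range of $1/\alpha$ over $\Theta$. Let $\check\alpha_n$ be the reciprocal of the result.

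\begin{theorem}\label{theo:adapt}
Let $C_0$ be large enough, depending only on $\Theta$. For all $\rho,L>0$, the error $\check\alpha_n-\alpha$ is of stochastic order
\[
  \Big(\frac{\log\log n}{n}\Big)^{\rho/(2\rho+1)},\qquad
  \Big(\frac{\log\log n}{n}\Big)^{\rho/(2\rho+2)},\qquad
  \frac{\log\log n}{\log n},
\]
uniformly over $\Pmix$, $\Prev$ and $\Pall$, respectively.
\end{theorem}

The estimator uses neither $\rho$ nor $L$, nor any knowledge of the class.

\section{Proofs and auxiliary results}
\label{sec:proofs}

We write $\nm{\cdot}$ for the $L^2$ norm and $C$ for constants that may change from line to line. Under Condition~\ref{cond:rev}, let $\Fc_t=\sigma(S_j,\varepsilon_j:j\le t)$. The conditional law of the future given $\Fc_t$ depends only on $S_t$, and for every $R\ge1$,
\begin{equation}\label{eq:reverse}
  (S_0,X_1,S_1,\dots,X_R,S_R)\overset{d}{=}(S_R,X_R,S_{R-1},\dots,X_1,S_0).
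\end{equation}

\begin{lemma}[Reflection identity]\label{lem:reflect}
Under Condition~\ref{cond:rev}, if $h(M_{r,1})$ is real and square integrable, then
\[
  \Cov\big(h(M_{r,1}),h(M_{r,r+1})\big)=\Var\big(\Exp[h(M_{r,1})\mid\Fc_0]\big).
\]
In particular, $F_{2r}(x)-F_r(x)^2=\Var\{\PP(M_{r,1}\le x\mid\Fc_0)\}$.
\end{lemma}

\begin{proof}
Write $g(S_0)=\Exp[h(M_{r,1})\mid\Fc_0]$. By \eqref{eq:reverse}, the pairs $(M_{r,1},S_r)$ and $(M_{r,1},S_0)$ have the same law. Hence
\[
  \Exp[h(M_{r,1})h(M_{r,r+1})]=\Exp[h(M_{r,1})g(S_r)]=\Exp[h(M_{r,1})g(S_0)]=\Exp[g(S_0)^2].\qedhere
\]
\end{proof}

\begin{lemma}[Conditional limit for two blocks]\label{lem:joint}
Assume Conditions~\ref{cond:max} and~\ref{cond:rev}. For real-valued admissible $f$ and $0\le s\le t$, we have, in $L^1$ as $r\to\infty$,
\begin{align*}
  \Exp[f(Z_{r,1+\ip{rs}})\mid\Fc_0]&\to Pf,\\
  \Exp[f(Z_{r,1+\ip{rs}})f(Z_{r,1+\ip{rt}})\mid\Fc_0]&\to\Exp_{t-s}[f(Z_1)f(Z_2)].
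\end{align*}
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_p$ be disjoint intervals of positive integers, ordered from left to right, and let $A_j=\{\max_{i\in I_j}X_i\le x_j\}$. Conditioning on $\Fc_{\min I_p-1}$ and applying Lemma~\ref{lem:reflect}, we find by induction on $p$ that
\[
  \Big\lVert\PP(A_1\cap\dots\cap A_p\mid\Fc_0)-\prod_{j=1}^p\PP(A_j)\Big\rVert\le\sum_{j=1}^p\Delta_{|I_j|}^{1/2}.
\]
Put $\xi=t-s$. If $0<\xi<1$, the event $\{Z_{r,1+\ip{rs}}\le x,\ Z_{r,1+\ip{rt}}\le y\}$ is such an intersection over three intervals. Their lengths are asymptotic to $r\xi$, $r(1-\xi)$, $r\xi$, and the normalized levels are $x$, $x\wedge y$, $y$. If $\xi\ge1$ there are two intervals, and if $\xi=0$ there is one. As $F_j$ is monotone in $j$, Condition~\ref{cond:max} extends to any lengths asymptotic to a positive multiple of $r$. The conditional probability of the event therefore tends to $G_\xi(x,y)$ in $L^2$.

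Every subsequence has a further subsequence along which this convergence holds almost surely at all rational $(x,y)$, so that the conditional laws converge weakly. This proves the lemma for bounded $f$. Truncation and uniform integrability give the general case.
\end{proof}

The next lemma separates the normal term from the conditional bias. All its variables may depend on $n$. The sum of the $\Gamma_j$, divided by $\sqrt q$, is not assumed to be tight.

\begin{lemma}[A Gaussian factor]\label{lem:factor}
Let $(Y_j,\Gamma_j,W_j)_{j\in\Z}$ be stationary, with $Y_j$ and $\Gamma_j$ real. Suppose that the conditional law of its term at $j+1$, given all earlier terms, depends only on $W_j$, and that
\begin{equation}\label{eq:sym}
  (W_0,Y_1,\Gamma_1,W_1)\overset d=(W_1,Y_1,\Gamma_1,W_0).
\end{equation}
Let $\pi$ be the law of $W_0$, and suppose that the transition operator $Q$ of $(W_j)_j$ is positive semidefinite on $L^2(\pi)$. Assume that, as $n\to\infty$,
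\begin{enumerate}
\item[(i)] $Y_1^2$ is uniformly integrable and $\Exp[Y_1^2\mid W_0]\to\tau^2$ in $L^1$, for a constant $\tau^2$;
\item[(ii)] $\nm{\Gamma_1}\to0$;
\item[(iii)] $\Exp[Y_1\mid W_0]=((I-Q)\eta)(W_0)$ for some $\eta\in L^2(\pi)$ with $\nm\eta\to0$.
\end{enumerate}
Then, for any integers $q=q_n\to\infty$,
\[
  \Exp\Big[\exp\Big\{\frac{\iu}{\sqrt q}\sum_{j=1}^q(Y_j+\Gamma_j)\Big\}\Big]
  =\e^{-\tau^2/2}\Exp\Big[\exp\Big\{\frac{\iu}{\sqrt q}\sum_{j=1}^q\Gamma_j\Big\}\Big]+o(1).
\]
\end{lemma}

\begin{proof}
Write $Y=Y_1$ and $\Gamma=\Gamma_1$. For complex functions $a,b$, put $\nabla a=a(W_1)-a(W_0)$ and $\langle a,b\rangle=\int ab\diff\pi$, without complex conjugation. Then $\Exp[\nabla a\nabla b]=2\langle(I-Q)a,b\rangle$. Define
\[
  U_1=\e^{\iu(Y+\Gamma)/\sqrt q},\qquad U_0=\e^{\iu\Gamma/\sqrt q},\qquad
  (L_\ell a)(W_0)=\Exp[U_\ell\, a(W_1)\mid W_0].
\]
By \eqref{eq:sym}, both operators are symmetric for $\langle\cdot,\cdot\rangle$. The functions $a_j=L_1^j1$ and $b_j=L_0^j1$ have modulus at most one. The two expectations in the lemma are $\langle a_q,1\rangle$ and $\langle1,b_q\rangle$.

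\emph{Step 1: a bound on Dirichlet forms.} Since $0\le Q\le I$, we have $I-Q\le I-Q^2$. For $|a|\le1$ and $\ell\in\{0,1\}$, it follows that
\begin{align*}
  \nm{\nabla a}^2&\le2\langle(I-Q^2)a,\bar a\rangle=2\Exp[\Var(a(W_1)\mid W_0)]\\
  &\le4\Exp[\Var(U_\ell\, a(W_1)\mid W_0)]+4\nm{U_\ell-1}^2
  \le4(\nm a^2-\nm{L_\ell a}^2)+C/q .
\end{align*}
Along the sequences $a_j$ and $b_j$, the right-hand side telescopes. Together with the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq:energy}
  \sum_{j=0}^{q-1}\big(\nm{\nabla a_j}^2+\nm{\nabla b_j}^2\big)\le C,\qquad
  \sum_{j=0}^{q-1}\big(\nm{\nabla a_j}+\nm{\nabla b_j}\big)\le C\sqrt q .
\end{equation}

\emph{Step 2: replacement.} Let $\theta=1-\tau^2/(2q)$, so that $\theta^q\to\e^{-\tau^2/2}$. By the symmetry of $L_1$,
\begin{equation}\label{eq:tele}
  \langle a_q,1\rangle-\theta^q\langle1,b_q\rangle
  =\sum_{j=0}^{q-1}\theta^{q-1-j}\Exp\big[a_j(W_0)\,b_{q-1-j}(W_1)\,(U_1-\theta U_0)\big].
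\end{equation}
Taylor's formula, (i) and (ii) give, in $L^1$,
\[
  U_1-\theta U_0=U_0(\e^{\iu Y/\sqrt q}-\theta)=\frac{\iu Y}{\sqrt q}+\frac{\tau^2-Y^2}{2q}+o(1/q).
\]
The remainder contributes $o(1)$ to \eqref{eq:tele}.

\emph{Step 3: the two main terms.} Fix $A>0$, put $\epsilon_A=\nm{Y\ind(|Y|>A)}$, and let $|a|,|b|\le1$. Writing $b(W_1)=b(W_0)+\nabla b$, we get
\[
  \big|\Exp[a(W_0)b(W_1)(\tau^2-Y^2)]\big|
  \le\Exp\big|\tau^2-\Exp[Y^2\mid W_0]\big|+(\tau^2+A^2)\nm{\nabla b}+2\epsilon_A^2 .
\]
For the term of first order, expand $\nabla a\nabla b$ and use \eqref{eq:sym} and then (iii):
\begin{align*}
  2\Exp[Ya(W_0)b(W_1)]&=2\Exp[Ya(W_0)b(W_0)]-\Exp[Y\nabla a\nabla b]\\
  &=\Exp[\nabla\eta\,\nabla(ab)]-\Exp[Y\nabla a\nabla b].
\end{align*}
The modulus of the last expression is at most
\[
  2\nm\eta\big(\nm{\nabla a}+\nm{\nabla b}\big)+A\nm{\nabla a}\nm{\nabla b}+2\epsilon_A\nm{\nabla b}.
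\]
Summing these bounds with the help of \eqref{eq:energy}, we see that \eqref{eq:tele} has modulus at most $C(\epsilon_A+\epsilon_A^2)+o(1)$, with $C$ independent of $A$. Let $n\to\infty$ and then $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:weak}]
Let $h=u'f-\Exp[u'f(Z_{r,1})]$ and $g(S_0)=\Exp[h(Z_{r,1})\mid\Fc_0]$. Define $\tilde g$ in the same way with $v$ in place of $u$. By Lemma~\ref{lem:reflect}, $\nm g^2$ is the covariance between adjacent blocks. By Lemma~\ref{lem:joint} with $(s,t)=(0,1)$, we have $\nm g\to0$, and likewise $\nm{\tilde g}\to0$. Put
\[
  \zeta_t^+=h(Z_{r,t})-g(S_{t-1}),\qquad \zeta_t^-=h(Z_{r,t})-g(S_{t+r-1}).
\]
The variable $\zeta_t^+$ is $\Fc_{t+r-1}$-measurable and has mean zero given $\Fc_{t-1}$. Hence the $\zeta_t^+$ are uncorrelated at lags $r$ and beyond. By \eqref{eq:reverse}, so are the $\zeta_t^-$. For every finite set $J\subset\Z$, therefore,
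\begin{equation}\label{eq:orth}
  \Big\lVert\sum_{t\in J}\zeta_t^\pm\Big\rVert^2\le Cr|J|.
\end{equation}
In particular, $\nm{\PP_nh}\le(Cr/k)^{1/2}+\nm g\to0$. Since $\Exp[f(Z_{r,1})]\to Pf$, this proves (a).

In (b), we may subtract the mean of $v'\BB_nf$ in both exponents. The variables to be studied are then
\[
  T_n=\frac{\sqrt m}k\sum_{t=1}^k\zeta_t^+,\qquad
  D_n=\frac{\sqrt m}k\sum_{t=1}^k\tilde g(S_{t-1}).
\]
Fix an even integer $K\ge2$. Let $R=Kr$, $q=\ip{n/R}$ and $w=\sqrt{mq}/k\sim1/(r\sqrt K)$. Define $W_j=S_{jR}$ and
\[
  Y_j=w\sum_{t=(j-1)R+1}^{jR-r+1}\frac{\zeta_t^++\zeta_t^-}2,\qquad
  \Gamma_j=w\sum_{t=(j-1)R+1}^{jR}\frac{\tilde g(S_{t-1})+\tilde g(S_t)}2 .
\]
The sum $\sum_{t=1}^k(\zeta_t^+-\zeta_t^-)$ telescopes and has norm at most $2r\nm g$. At most $R+qr$ of the indices $1,\dots,k$ are missing from $Y_1,\dots,Y_q$. Moreover, $|k-qR|\le R$ and $R\sqrt m/k\to0$. By \eqref{eq:orth}, with $C$ independent of $K$,
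\begin{equation}\label{eq:approx}
  \limsup_{n\to\infty}\Big\lVert T_n-\frac1{\sqrt q}\sum_{j=1}^qY_j\Big\rVert^2\le\frac CK,\qquad
  \lim_{n\to\infty}\Big\lVert D_n-\frac1{\sqrt q}\sum_{j=1}^q\Gamma_j\Big\rVert=0 .
\end{equation}

We check the hypotheses of Lemma~\ref{lem:factor}. Both $Y_1$ and $\Gamma_1$ are invariant under the reversal \eqref{eq:reverse}, which gives \eqref{eq:sym}. If $\Pi$ is the self-adjoint transition operator of $(S_t)_t$, then $Q=\Pi^R$ is positive semidefinite because $R$ is even. Hypothesis (ii) follows from $\nm{\Gamma_1}\le wR\nm{\tilde g}$.

For (i), note that $Y_1$ differs from $w\sum_{t=1}^{R-r}h(Z_{r,t})$ by a term tending to zero in $L^2$. The square of this sum is at most a constant times the average of the $h(Z_{r,t})^2$, and is therefore uniformly integrable. Put $\chi(\xi)=\Cov_\xi(u'f(Z_1),u'f(Z_2))$. By Lemma~\ref{lem:joint} and dominated convergence,
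\[
  \Exp[Y_1^2\mid S_0]\to\tau_K^2=\frac1K\int_0^{K-1}\!\!\int_0^{K-1}\chi(|t-s|)\diff s\diff t\qquad\text{in }L^1 .
\]

For (iii), use $\zeta_t^-=\zeta_t^++g(S_{t-1})-g(S_{t+r-1})$ to obtain $\Exp[Y_1\mid S_0]=(w/2)(p(\Pi)g)(S_0)$, where
\[
  p(\lambda)=\sum_{t=0}^{R-r}\lambda^t(1-\lambda^r)=\frac{(1-\lambda^r)(1-\lambda^{R-r+1})}{1-\lambda}.
\]
One of the exponents $r$ and $R-r+1$ is even. On $[-1,1]$, the corresponding factor lies between $0$ and $1-\lambda^R$. The other factor, divided by $1-\lambda$, has modulus at most $R$. Thus $|p(\lambda)|\le R(1-\lambda^R)$, and the spectral theorem gives (iii) with $\nm\eta\le wR\nm g/2\to0$.

Lemma~\ref{lem:factor} and \eqref{eq:approx} now yield
\[
  \limsup_{n\to\infty}\big|\Exp[\e^{\iu(T_n+D_n)}]-\e^{-\tau_K^2/2}\Exp[\e^{\iu D_n}]\big|\le(C/K)^{1/2}.
\]
Since $\chi$ is bounded and vanishes on $[1,\infty)$, we have $\tau_K^2\to u'\Sigma_fu$ as $K\to\infty$. This proves (b). Part (c) follows from (b) with $v=u$ and L\'evy's continuity theorem.

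For (d), write $f(z)=f(\infty)-\int\ind(z\le x)\diff f(x)$. By Minkowski's inequality and Lemma~\ref{lem:reflect}, the standard deviation of $\Exp[f(Z_{r,1})\mid\Fc_0]$ is at most $\Delta_r^{1/2}\mathrm{TV}(f)$. The same bound holds for the average of its $k$ shifts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ml}]
We use Theorems~2.3 and~2.5 of \citet{BSa}, which hold for arbitrary triangular arrays of positive variables. Suppose that the probability of all observations being tied tends to zero, and that $\PP_nh\to Ph$ in probability for $h(x)=\log x$ and $h(x)=x^{-\alpha}(\log x)^j$, for $j=0,1,2$ and all $\alpha$ near $\alpha_0$. These theorems state that the estimator is then consistent, and that its standardized error converges weakly to $M(\alpha_0)Y$ whenever $\GG_nf\dto Y$.

By Condition~\ref{cond:mom}, the functions $h$ are admissible for $0<\alpha<\alpha_0(1+\nu/2)$, so Theorem~\ref{theo:weak}(a) applies to them. Applied to $\ind(x\le1)$, it also shows that the maxima are not all tied, with probability tending to one. Together with Theorem~\ref{theo:weak}(c), this proves the first two statements.

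For the last one, let $f_j$ be a component of $f$ and put $\nu'=2/\omega<\nu$. Then $\Exp|f_j(Z_{r,1})|^{2+\nu'}$ is bounded for large $r$. Truncating $f_j$ at $\pm A$ gives a function of total variation at most $4A$, and an error of $L^2$ norm at most $CA^{-\nu'/2}$. By Theorem~\ref{theo:weak}(d),
\[
  \Var(\BB_nf_j)\le Cm\inf_{A>0}(A^2\Delta_r+A^{-\nu'})\le Cm\Delta_r^{1/(1+\omega)}\to0 .\qedhere
\]
\end{proof}

\begin{lemma}[Deviation bound]\label{lem:dev}
Let $\beta=\rho$ on $\Pmix$ and $\beta=\rho/2$ on $\Prev$. There are $c_0>0$, depending only on $\Theta$, and $C$, depending only on $\Theta$ and $L$, such that for $r\le n/4$ and $0<s\le1$,
\[
  \PP\Big(|\hat\gamma_r-\gamma|\vee\Big|\log\frac{\hat x_r(1)}{x_r(1)}\Big|>s\Big)\le8\e^{-c_0ns^2/r}+Cr^{-2\beta}s^{-2}.
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $p_t=\PP(M_{r,t}\le x\mid X_j,\ j\le t-r-1)$. On $\Prev$, Lemma~\ref{lem:reflect} and \eqref{eq:second} give $\Var(p_t)\le\Delta_r\le3Lr^{-\rho}$. On $\Pmix$,
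\[
  \Var(p_t)=\int_0^1\Cov\big(\ind(M_{r,t}\le x),\ind(p_t>y)\big)\diff y\le Lr^{-2\rho}.
\]
In both cases, $\hat F_r(x)-\Phi_r(x)=T+D$, where $T=k^{-1}\sum_{t=1}^k\{\ind(M_{r,t}\le x)-p_t\}$ and $\nm D\le Cr^{-\beta}$.

Split $T$ according to the residue of $t$ modulo $2r$. Each class contains at most $k/r$ terms, which are martingale differences bounded by $1/k$. The inequalities of H\"older and Azuma--Hoeffding give $\Exp[\e^{yT}]\le\e^{2ry^2/k}\le\e^{4ry^2/n}$ for real $y$. Hence $\PP(|T|\ge y)\le2\e^{-ny^2/(16r)}$ for $y>0$.

At the four points $x=x_r(\tau)\e^{\pm s/2}$, $\tau\in\{1,\e\}$, we have $|\Phi_r(x)-\e^{-\tau}|\ge c_1s$, with $c_1>0$ depending only on $\Theta$. On the event in the lemma, $|\log\{\hat x_r(\tau)/x_r(\tau)\}|>s/2$ for one of these $\tau$. Then $|T+D|\ge c_1s$ at one of the four points. The claim follows by applying the exponential bound to $T$ and Chebyshev's inequality to $D$.
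\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:minimax}(a)]
On $\Pmix$ and $\Prev$, take $r=\lceil n^{1/(2\beta+1)}\rceil$. Estimate $\gamma$ by $\hat\gamma_r$ and $z_n=x_r(1)(n/r)^\gamma$ by $\hat x_r(1)(n/r)^{\hat\gamma_r}$. Since $v_n=n^{-\beta/(2\beta+1)}$, Lemma~\ref{lem:dev} gives the rates. On $\Pall$, \eqref{eq:second} with $r=n$ shows that $\log(M_{n,1}/z_n)=O_\PP(1)$ uniformly. There we estimate $z_n$ by $M_{n,1}$ and $\gamma$ by $\log M_{n,1}/\log n$. In all cases, the rate for $\gamma$ carries over to $\alpha$ after projection onto the range of $1/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:minimax}(b) and (c)]
Fix $(\alpha,\sigma)$ in the interior of $\Theta$ and work with $V_t=(X_t/\sigma)^{-\alpha}$. For this parameter value, \eqref{eq:second} reads
\begin{equation}\label{eq:secondV}
  |\PP(V_1>\lambda,\dots,V_r>\lambda)-\e^{-r\lambda}|\le Lr^{-\rho},\qquad\lambda>0,\ r\ge1 .
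\end{equation}
Let $\QQ_\phi$ be the law under which the $V_t$ are iid with survival function $\e^{-\phi}$. Put $\epsilon=cv_n$ for a small constant $0<c\le0.04$. Let $\lambda_0$ be $n^{-1/(2\rho+1)}$, $n^{-1/(\rho+1)}$ or $n^{-2}$ for $\Pmix$, $\Prev$ or $\Pall$, respectively. In each case $n\lambda_0\epsilon^2\le c^2$. Define
\[
  \phi_1(\lambda)=\lambda(\lambda/\lambda_0)^\epsilon,\qquad
  \phi(\lambda)=\lambda\Big(\frac{(\lambda\vee\lambda_0)\wedge n}{\lambda_0}\Big)^{\epsilon},\qquad
  \psi(\lambda)=\phi(\lambda)-\lambda .
\]
For large $n$, we have $1\le\phi'\le\e^{4c}\le1.2$. The inequalities $\e^y-1\le y\e^y$ and $\log y\le y^\beta/\beta$ then give, for every $\beta>0$,
\begin{equation}\label{eq:psi}
  0\le\psi(\lambda)\le\min\{\lambda/2,\ 2\beta^{-1}\epsilon\lambda(\lambda/\lambda_0)^\beta\}.
\end{equation}

\emph{The alternative.} Under $\QQ_1=\QQ_{\phi_1}$, the $X_t$ are iid Fr\'echet with parameters $\alpha'=\alpha(1+\epsilon)$ and $\sigma'=\sigma\lambda_0^{-\epsilon/\alpha'}$. For small $c$ these lie in $\Theta$, so that $\QQ_1$ belongs to all three classes. If $z_n'$ is its return level, then
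\[
  \alpha'-\alpha=c\alpha v_n,\qquad
  |\log(z_n'/z_n)|=\epsilon\,|\log(n\lambda_0)|/\alpha'\asymp v_n\log n .
\]
The marginal densities under $\QQ_1$ and $\QQ_\phi$ agree on $(\lambda_0,n)$, and each has mass at most $\e^{-n}$ beyond $n$. On $(0,\lambda_0)$, they are bounded by $2$, and their log-ratio has modulus at most $\epsilon\{1+2\log(\lambda_0/\lambda)\}$. The squared $L^2$ distance between their square roots is thus at most
\[
  \frac{\epsilon^2}2\int_0^{\lambda_0}\{1+2\log(\lambda_0/\lambda)\}^2\diff\lambda+2\e^{-n}=\frac{13}2\lambda_0\epsilon^2+2\e^{-n}.
\]
It follows that $|\QQ_1(A)-\QQ_\phi(A)|\le3c$ for all $A\in\sigma(V_1,\dots,V_n)$, for large $n$.

We will find $\QQ_0\in\mathcal P$ with parameter $(\alpha,\sigma)$ such that
\begin{equation}\label{eq:dom}
  \QQ_0(A)\ge\tfrac12\QQ_\phi(A)-1/n,\qquad A\in\sigma(V_1,\dots,V_n).
\end{equation}
Then $\QQ_0(A)+\frac12\QQ_1(A^c)\ge\frac12-\frac32c-1/n$, so that $\QQ_0(A)\vee\QQ_1(A^c)\ge1/4$ for large $n$. Taking for $A$ the event that the estimate is closer to its target under $\QQ_1$ than to its target under $\QQ_0$ proves (b).

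\emph{The class $\Pmix$.} Take $\QQ_0=\QQ_\phi$. By \eqref{eq:psi} with $\beta=\rho$, the left-hand side of \eqref{eq:secondV} is at most
\[
  r\psi(\lambda)\e^{-r\lambda}\le(2c/\rho)\,r^{-\rho}(r\lambda)^{1+\rho}\e^{-r\lambda},
\]
which is at most $Lr^{-\rho}$ for small $c$.

\emph{The class $\Prev$.} Let $(S_t)_t$ be the stationary chain on $\{-1,1\}$ that changes sign with probability $n^{-2}$, and put $J_t=(S_{t-1}+S_t)/2$. Given the chain, let the $V_t$ be independent with survival functions $\exp\{-\lambda-J_t\psi(\lambda)\}$. These are valid because $0\le\psi'\le0.2$. Condition~\ref{cond:rev} holds, and \eqref{eq:dom} follows by considering the event $S_0=\dots=S_n=1$. Since the law of $(J_t)_t$ is invariant under a change of sign,
\[
  \PP(V_1>\lambda,\dots,V_r>\lambda)=\e^{-r\lambda}\Exp\big[\cosh\{\psi(\lambda)(J_1+\dots+J_r)\}\big].
\]
By \eqref{eq:psi} with $\beta=\rho/2$, the left-hand side of \eqref{eq:secondV} is at most
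\[
  \tfrac12\{r\psi(\lambda)\}^2\e^{-r\lambda/2}\le8(c/\rho)^2\,r^{-\rho}(r\lambda)^{2+\rho}\e^{-r\lambda/2},
\]
which is again at most $Lr^{-\rho}$ for small $c$.

\emph{The class $\Pall$.} Lemma~\ref{lem:exact} provides a law satisfying \eqref{eq:dom} for which the left-hand side of \eqref{eq:secondV} vanishes.

All laws used are strongly mixing at an exponential rate, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:adapt}]
Uniformly over $\Pall$, we have $\log M_{n,1}-\gamma\log n=O_\PP(1)$. The first projection interval therefore contains $\gamma$ with probability tending to one. This gives the third rate. It also shows that, with probability tending to one, neither projection increases the error.

For the other two classes, take $C_0^2\ge2/c_0$. Given $A>0$, let $r_*$ be the smallest element of $\mathcal R$ exceeding $A(n/\log\log n)^{1/(2\beta+1)}$. By Lemma~\ref{lem:dev}, the probability that $|\hat\gamma_r-\gamma|>s_r$ for some $r\in\mathcal R$ with $r\ge r_*$ is at most
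\[
  8|\mathcal R|(\log n)^{-2}+CA^{-(2\beta+1)}=o(1)+CA^{-(2\beta+1)}.
\]
Outside this event, $\hat r\le r_*$, and hence $|\hat\gamma_{\hat r}-\gamma|\le3s_{r_*}$. Since $s_{r_*}$ is of order $(\log\log n/n)^{\beta/(2\beta+1)}$ and $A$ is arbitrary, the result follows.
\end{proof}

\appendix

\section{Dependent series with exactly Fr\'echet block maxima}
\label{app}

The series constructed below has the same block maximum distributions as an iid series. Yet about half of its long stretches look like an iid series with another distribution. The other half make up the difference, through an interval splitting process with length-dependent rates, of the kind studied by \citet{BD}. The result is in the spirit of Shepp's non-Poisson point process with Poisson counts on all intervals; see \citet{Gol}.

\begin{lemma}\label{lem:exact}
Let $\lambda_0>0$. Let $\phi$ be continuous and piecewise continuously differentiable on $[0,\infty)$, with $\phi(\lambda)=\lambda$ for $\lambda\le\lambda_0$ and $1\le\phi'\le\kappa$, where $\kappa^3<2$. There is a stationary series $(V_t)_t$, strongly mixing at an exponential rate, whose law $\QQ_0$ satisfies
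\begin{align}
  \QQ_0(V_1>\lambda,\dots,V_r>\lambda)&=\e^{-r\lambda},&&\lambda\ge0,\ r\ge1,\label{eq:exact}\\
  \QQ_0(A)&\ge\tfrac12\{\QQ_\phi(A)-n\lambda_0\},&&A\in\sigma(V_1,\dots,V_n),\ n\ge1.\label{eq:half}
\end{align}
\end{lemma}

\begin{proof}
\emph{The rates.} For $l\ge1$ and $\lambda\ge\lambda_0$, put
\[
  H_l=2\e^{-l\lambda}-\e^{-l\phi(\lambda)},\qquad
  K_l=2\e^{-l\lambda}-\phi'(\lambda)\e^{-l\phi(\lambda)},
\]
so that $H_l'=-lK_l$. Define $p_l$ and $b_l$ by
\[
  p_l=H_l-2H_{l+1}+H_{l+2},\qquad b_lp_l=K_l-2K_{l+1}+K_{l+2}.
\]
With $\nu_l(\lambda)=\e^{-l\lambda}(1-\e^{-\lambda})^2$, these two expressions equal $2\nu_l(\lambda)-\nu_l(\phi(\lambda))$ and $2\nu_l(\lambda)-\phi'(\lambda)\nu_l(\phi(\lambda))$. Since $\lambda\le\phi(\lambda)\le\kappa\lambda$ and $1-\e^{-\lambda}$ is concave, we have $\nu_l(\phi(\lambda))\le\kappa^2\nu_l(\lambda)$. Hence $p_l>0$ and $1-\kappa^3/2\le b_l\le1$. Moreover, $\sum_{j>l}b_jp_j=K_{l+1}-K_{l+2}$, and differentiation gives
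\begin{equation}\label{eq:forward}
  p_l'=-l\,b_lp_l+2\sum_{j>l}b_jp_j,\qquad p_l(\lambda_0)=\nu_l(\lambda_0).
\end{equation}

\emph{The splitting process.} Let $(E_t)_t$ be iid unit exponential. Call the site $t$ marked if $E_t\le\lambda_0$. We regard $\lambda$ as time and remove the sites of $\Z$ successively. A run is a maximal interval of sites not yet removed. At time $\lambda_0$, remove the marked sites, which leaves only finite runs. Afterwards, each site in a current run of length $l$ is removed at rate $b_l(\lambda)$, and different runs evolve independently. Let $\tilde E_t$ be the removal time of an unmarked site $t$. It is finite because the rates are bounded below.

Let $\tilde p_l(\lambda)$ be the probability that $\{1,\dots,l\}$ is a run at time $\lambda$. This run is destroyed at rate $lb_l$. It is created by removing the site $l+1$ from a run $\{1,\dots,j\}$, or the site $0$ from a run $\{l-j+1,\dots,l\}$, where $j>l$. By stationarity, $(\tilde p_l)_l$ solves \eqref{eq:forward} as well.

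Both solutions are bounded by $2\e^{-l\lambda_0}$, so $d(\lambda)=\sup_l\e^{l\lambda_0}|\tilde p_l(\lambda)-p_l(\lambda)|$ is bounded. Variation of constants in \eqref{eq:forward} yields
\[
  |\tilde p_l(\lambda)-p_l(\lambda)|\le2\int_{\lambda_0}^\lambda\sum_{j>l}|\tilde p_j(y)-p_j(y)|\diff y,
  \qquad\text{so}\qquad
  d(\lambda)\le\frac2{\e^{\lambda_0}-1}\int_{\lambda_0}^\lambda d(y)\diff y .
\]
By Gronwall's lemma, $\tilde p_l=p_l$. The probability that all of the sites $1,\dots,r$ are present at time $\lambda$ is therefore $\sum_{l\ge r}(l-r+1)p_l(\lambda)=H_r(\lambda)$.

\emph{The series.} At marked sites, put $V_t=E_t$. For each run at time $\lambda_0$, toss an independent fair coin. On heads, put $V_t=\phi^{-1}(E_t)$ throughout the run. On tails, put $V_t=\tilde E_t$.

For $\lambda\le\lambda_0$, the events $\{V_t>\lambda\}$ and $\{E_t>\lambda\}$ coincide, which gives \eqref{eq:exact}. For $\lambda>\lambda_0$, the event in \eqref{eq:exact} forces $1,\dots,r$ to lie in the same initial run. Its probability is therefore $\frac12\e^{-r\phi(\lambda)}+\frac12H_r(\lambda)=\e^{-r\lambda}$.

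The sequence $(\phi^{-1}(E_t))_t$ has law $\QQ_\phi$, and the probability of a mark in $\{1,\dots,n\}$ is at most $n\lambda_0$. Restricting to the event that there is no such mark and that the coin shows heads gives \eqref{eq:half}.

Finally, generate the coin and the splitting of each initial run from an independent uniform variable attached to the mark on its left. If each half of $\{1,\dots,\ell-1\}$ contains a mark, then $(V_t)_{t\le0}$ and $(V_t)_{t\ge\ell}$ are determined by the independent variables on opposite sides of $\ell/2$. The strong mixing coefficient at lag $\ell$ is thus $O(\e^{-\ell\lambda_0/2})$.
\end{proof}

\begin{remark}
Take $\phi(\lambda)=\lambda+0.2(\lambda-\lambda_0)_+$, and let $\lambda_0\to0$ along a sequence for which $\QQ_0$ converges weakly. The limit is stationary, satisfies \eqref{eq:exact}, and dominates one half of the law of an iid exponential sequence with rate $1.2$. The series $X_t=V_t^{-1/\alpha_0}$ satisfies Conditions~\ref{cond:max} and~\ref{cond:mom} with $\sigma_r=r^{1/\alpha_0}$ and has $\Delta_r=0$. Yet $\hat\sigma_n/\sigma_r$ lies in any given neighbourhood of $1.2^{1/\alpha_0}$ with probability at least $1/2-o(1)$. So even the consistency statement of Corollary~\ref{cor:ml} fails if Condition~\ref{cond:rev} is omitted.
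\end{remark}

\end{document}
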